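\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{firstthm}{Proposition}
\newtheorem{thm}[firstthm]{Theorem}
\newtheorem{prop}[firstthm]{Proposition}
\newtheorem{lemma}[firstthm]{Lemma}
\newtheorem{conj}[firstthm]{Conjecture}
\newtheorem{claim}[firstthm]{Claim}
\newtheorem{question}[firstthm]{Question}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Packing Hamilton cycles in well-connected tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every well-connected tournament with a $k$-regular spanning subgraph contains
$(1-o(1))k$ edge-disjoint Hamilton cycles, however large its order is compared with~$k$.
It follows that the strong connectivity needed to force $k$ edge-disjoint Hamilton cycles in a
tournament is $(1/2+o(1))k^2$. This gives an asymptotic solution to a problem of Thomassen from 1982.
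The approximate form of Kelly's conjecture is another special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many edge-disjoint Hamilton cycles does a tournament $T$ contain? Denote this number by $\ham(T)$.
Let $\reg(T)$ be the largest $k$ for which $T$ has a \emph{$k$-regular} spanning subgraph, that is, one in
which all in- and outdegrees equal~$k$. Then $\ham(T)\le\reg(T)$.

In 1968, Kelly conjectured that equality holds whenever $T$ itself is regular.
K\"uhn, Osthus and Treglown~\cite{kot} proved that $\ham(T)=(1-o(1))\reg(T)$ in this case.
Their theorem was extended to dense regular robust outexpanders by Osthus and Staden~\cite{os}, and
Ferber, Long and Sudakov~\cite{fls} found a proof which avoids the regularity lemma.
K\"uhn and Osthus~\cite{ko} proved Kelly's conjecture for all large tournaments.
They also showed in~\cite{ko2} that equality holds for almost all tournaments, which answered a question of Erd\H{o}s.
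In all of these results $\reg(T)$ is linear in the order of~$T$.

Much less is known when the tournament is arbitrarily large compared with the number of cycles.
A tournament is \emph{strongly $\kappa$-connected} if it has more than $\kappa$ vertices and stays strongly
connected whenever fewer than $\kappa$ vertices are deleted. Camion~\cite{camion} showed that strong
connectivity forces one Hamilton cycle, and Thomassen~\cite{tom} proposed the following extension.

\begin{conj}[Thomassen]\label{conj:tom}
For every $k$ there is a least integer $f(k)$ such that every strongly $f(k)$-connected tournament
contains $k$ edge-disjoint Hamilton cycles.
\end{conj}

He also conjectured that $f(2)=3$. Conjecture~\ref{conj:tom} was proved by K\"uhn, Lapinskas, Osthus and
Patel~\cite{klop}, who showed that $(k-1)^2/4\le f(k)=O(k^2\log^2k)$. Pokrovskiy~\cite{pok} improved the upper
bound to $O(k^2)$, with a large implied constant. We determine $f(k)$ asymptotically.

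\begin{thm}\label{thm:f}
There is a constant $c>0$ such that for all $k\ge2$,
$$\binom{k+1}{2}\le f(k)\le \frac{k^2}{2}+O(k^{2-c}).$$
\end{thm}

We deduce this from a general packing theorem, which covers Kelly's and Thomassen's settings at the same time.
Write $e(X,Y)$ for the number of edges directed from $X$ to~$Y$. We call a tournament $T$
\emph{$(\eta,k)$-connected} if every partition of $V(T)$ into sets $X,Y,Z$ satisfies
\begin{equation}\label{eq:conn}
e(X,Y)+k|Z|\ge \eta k\min\{|X|,|Y|,k\}.
\end{equation}
Vertices are given weight $k$ here because each of them can carry $k$ cycles across the cut, while an edge can carry only one.

\begin{thm}\label{thm:main}
There is a constant $C$ such that the following holds whenever $0<\eta\le1/2$ and $k\ge\eta^{-C}$.
Every $(\eta,k)$-connected tournament with a $k$-regular spanning subgraph contains at least
$(1-\eta)k$ edge-disjoint Hamilton cycles.
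\end{thm}

The order of the tournament plays no role in this statement. Some connectivity assumption is necessary:
take two regular tournaments and direct all edges between them the same way.

Two special cases are worth noting. Firstly, every strongly $\eta k^2$-connected tournament is
$(\eta,k)$-connected (see Section~\ref{sec:high}). So with $c:=1/C$ we obtain
$$\reg(T)-\reg(T)^{1-c}\le\ham(T)\le\reg(T)$$
for every strongly $\reg(T)^{2-c}$-connected tournament $T$ with $\reg(T)\ge2^C$.
Since $\reg(T)$ can be computed by network flows, this determines $\ham(T)$ asymptotically for each such tournament.
Secondly, a regular tournament on $n=2k+1$ vertices is $(1/2,k)$-connected, because
$e(X,Y)+k|Z|\ge e(X,Y\cup Z)=|X|(n-|X|)/2$. So Theorem~\ref{thm:main} also contains the approximate form
of Kelly's conjecture from~\cite{kot}.

Our results are asymptotic. In particular, we do not find the exact value of $f(k)$, and for regular tournaments
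the theorem of K\"uhn and Osthus is stronger than ours.

The paper is organized as follows. Section~\ref{sec:sketch} describes the strategy and Section~\ref{sec:tools}
collects the standard tools that we need. In Section~\ref{sec:useful} we use median orders to find a suitable
almost regular subgraph. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. In Section~\ref{sec:high}
we deduce Theorem~\ref{thm:f} and state two open problems.

\section{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

Order the vertices of $T$ so that as many edges as possible point forwards. In such an order it is easy to move
forwards: any vertex can reach any much later vertex along many paths of length~$3$. Moving backwards may be hard.
There may be only about $k^2$ backward edges over a given position, and almost all of them may be needed.
So we cannot afford to treat the backward edges as a separate linking structure and lose a constant factor there.

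Instead, we first find a subgraph $G$ which is almost $k$-regular and has no very long forward edges.
We arrange that over each position $G$ has slightly more backward than forward edges (Lemma~\ref{lem:G}).
We then cover most of $G$ by about $k$ linear forests, in such a way that each forest has few paths locally and
inherits its share of this surplus. The surplus means that, before any position, more paths of the forest end than begin.
This is exactly what is needed to join the paths into a single cycle using forward connections.
The connections run through a small random set of vertices which the forest almost avoids.
Finally, the unused vertices of this set are inserted into the cycle one at a time.

Two points need care. Since the order of $T$ is not bounded in terms of $k$, all random choices are analysed with
the local lemma. Very long backward edges would destroy locality, so these are distributed deterministically.
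Moreover, the surplus decreases to zero at both ends of the order. We therefore work at a scale which shrinks
with the distance to the nearer end.

Several ingredients have earlier sources. The plan of setting aside sparse random subgraphs, decomposing the rest
and then repairing the parts is the one followed in~\cite{kot}. Completing path systems through reserved vertex sets
is due to Ferber, Kronenberg and Long~\cite{fkl} and was also used in~\cite{fls}. Random residues modulo a prime were
used to exclude short cycles in Alon's work on linear arboricity (see~\cite{alon,as}). Median orders were developed as a tool by
Havet and Thomass\'e~\cite{ht}, and short connections in them were used by Dragani\'c, Munh\'a Correia and
Sudakov~\cite{dms}. The final insertion is the one in the usual proof of R\'edei's theorem.

\section{Notation and tools}\label{sec:tools}

\subsection{Notation}
The edge $uv$ is directed from its \emph{tail} $u$ to its \emph{head} $v$. The sets $X$ and $Y$ in $e(X,Y)$ need not be
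disjoint, and we write $e_D(X,Y)$ if the edges are counted in a subgraph~$D$. Paths and cycles are directed, and a
single vertex counts as a path. A \emph{linear forest} is a union of vertex-disjoint paths.

We write $a=b\pm c$ for $|a-b|\le c$. All constants implied by $O(\cdot)$ and $\Theta(\cdot)$ are absolute.
For $0<a,b\le1/2$, the notation $a\ll b$ means that $a\le b^{C'}$ for a sufficiently large absolute constant~$C'$.
Large numbers are treated as integers when the rounding is irrelevant.

\subsection{Probabilistic tools}
We use the bounded differences inequality~\cite{mcd} and the Lov\'asz local lemma (see~\cite{as}).

\begin{prop}\label{prop:mcd}
Let $Y$ be a function of finitely many independent random variables. Suppose that changing the $i$th variable changes
$Y$ by at most $c_i$. Then $\mathbb P(|Y-\mathbb EY|\ge t)\le2\exp(-2t^2/\sum_ic_i^2)$ for all $t>0$.
\end{prop}

\begin{prop}\label{prop:lll}
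Consider finitely many events, each of which has probability at most $P$ and is mutually independent of all but at most
$D$ of the others. If $eP(D+1)\le1$, then with positive probability none of them occurs.
\end{prop}

\subsection{Flows and equitable partitions}
The following criterion is a standard consequence of the max-flow min-cut theorem.

\begin{prop}\label{prop:flow}
Let $D$ be a digraph on $V$ and let $b^+,b^-$ be non-negative integer functions on $V$ with the same sum.
Then $D$ has a spanning subgraph with outdegrees $b^+$ and indegrees $b^-$ if and only if
\begin{equation}\label{eq:flow}
e_D(X,Y)\ge \sum_{v\in X}b^+(v)-\sum_{v\notin Y}b^-(v)\qquad\text{for all }X,Y\subseteq V.
\end{equation}
\end{prop}

A family of sets is \emph{laminar} if any two of its members are disjoint or nested. Given two laminar families of
subsets of a finite set $E$ and an integer $g\ge1$, Nash-Williams~\cite{nw} showed that some subset of $E$ meets every
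member $A$ of either family in $\lfloor|A|/g\rfloor$ or $\lceil|A|/g\rceil$ elements. Removing this subset and using
induction on $g$ gives the following statement.

\begin{prop}\label{prop:lam}
Let $E$ be the edge set of a digraph, let $\mathcal S$ be a laminar family of vertex sets and let $g\ge1$ be an integer.
Then $E$ can be partitioned into $g$ classes with the following property. Whenever $S\in\mathcal S$ and $A$ is either the set
of edges with tail in $S$ or the set of edges with head in $S$, each class contains $\lfloor|A|/g\rfloor$ or
$\lceil|A|/g\rceil$ edges of~$A$.
\end{prop}

\section{Median orders and almost regular subgraphs}\label{sec:useful}

\subsection{Median orders}
A \emph{median order} of a tournament $T$ is an ordering of its vertices which maximizes the number of edges directed
from an earlier to a later vertex. We fix one and identify the vertex set $V$ with $\{1,\dots,n\}$ accordingly.
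An edge $uv$ is \emph{forward} if $u<v$ and \emph{backward} otherwise. Its \emph{length} is $|u-v|$.
It \emph{passes over} $x$ if exactly one of its endvertices lies in $[1,x]$. Intervals are always sets of integers.

\begin{lemma}\label{lem:median}
Let $y<z$ be vertices of a tournament in median order.
\begin{itemize}
\item[(i)] At least half of the vertices in $(y,z]$ are outneighbours of $y$, and at least half of the vertices in $[y,z)$
are inneighbours of~$z$.
\item[(ii)] If $r:=z-y-1\ge10^3$, then there are at least $r^2/10^5$ edges $uv$ inside $(y,z)$ such that $yuvz$ is a path.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ be an interval and let $P\subseteq I$. Moving $I\setminus P$ in front of $P$, while keeping the order within both
sets, reverses precisely the pairs $u<v$ with $u\in P$ and $v\in I\setminus P$. So for at least half of these pairs
$uv$ is an edge. Taking $I=[y,z]$ and $P=\{y\}$ or $P=[y,z)$ gives~(i).

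For (ii), let $I:=(y,z)$. Let $P$ be the set of outneighbours of $y$ in $I$, and let $Q$ be the set of inneighbours of
$z$ in~$I$. We need a lower bound on $e(P,Q)$. If $|P\cap Q|\ge r/100$, then
$e(P,Q)\ge\binom{|P\cap Q|}{2}\ge r^2/10^5$. So suppose that $|P\cap Q|<r/100$. By (i) we have $|P|,|Q|\ge r/2$, and hence
$|I\setminus(P\cup Q)|<r/100$. Also by (i), the first half of $I$ contains at least $0.24r$ vertices of $P$ and the second half
contains at least $0.24r$ vertices of $Q\setminus P$. By the first paragraph, $e(P,I\setminus P)\ge r^2/40$.
At most $r^2/100$ of these edges have their head outside~$Q$.
\end{proof}

\subsection{An almost regular subgraph with short forward edges}
The next lemma is the only place where we use~\eqref{eq:conn}.

\begin{lemma}\label{lem:G}
Let $0<1/k\ll\beta\le\delta\ll\eta\le1/2$. Let $T$ be an $(\eta,k)$-connected tournament in median order which has a
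$k$-regular spanning subgraph. Put
$$k':=(1-\eta/2)k,\qquad h:=10^8k,\qquad m:=\min\{\delta k/\beta,\lfloor n/2\rfloor\}.$$
Let $b^+(v):=k'-\beta k$ if $v\le m$ and $b^+(v):=k'$ otherwise. Let $b^-(v):=k'-\beta k$ if $v>n-m$ and $b^-(v):=k'$
otherwise. Then $T$ has a spanning subgraph $G$ with outdegrees $b^+$ and indegrees $b^-$ such that
\begin{itemize}
\item[(i)] every forward edge of $G$ has length at most $3h$;
\item[(ii)] for every $x$, at most $10^9k^2$ edges of $G$ pass over $x$, and among them the backward edges outnumber the forward
edges by exactly $\beta k\min\{x,n-x,m\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be obtained from $T$ by deleting all forward edges of length more than $3h$. It suffices to verify~\eqref{eq:flow} for~$D$.
Indeed, the resulting subgraph satisfies (i), and the difference in (ii) equals $\sum_{v\le x}(b^-(v)-b^+(v))$.
At most $3hk$ forward edges pass over $x$, so the upper bound in (ii) follows as well.

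Given $X,Y\subseteq V$, put $M:=X\cap Y$ and $Z:=V\setminus(X\cup Y)$. Let $A$ and $B$ consist of the first and the last
$m$ vertices respectively. The right-hand side of~\eqref{eq:flow} equals
$$b(X,Y):=k'(|M|-|Z|)+\beta kt,\quad\text{where}\quad t:=|B\setminus Y|-|A\cap X|=|A\setminus X|-|B\cap Y|.$$

We first show that $e:=e_T(X,Y)\ge b(X,Y)$. Let $\mu:=\min\{|X\setminus Y|,|Y\setminus X|,k\}$.
Since $t\le|Z|+\min\{|X\setminus Y|,|Y\setminus X|,m\}$, we have $\beta t\le\delta(|Z|+\mu)$.
Applying~\eqref{eq:conn} to the partition $X\setminus Y,Y,Z$ gives $e+k|Z|\ge\eta k\mu$. Hence
\begin{equation}\label{eq:demand}
b(X,Y)\le k'(|M|-|Z|)+\frac{2\delta}{\eta}(e+k|Z|).
\end{equation}
If $|M|\le|Z|/2$, then this is at most~$e$. So suppose that $|M|>|Z|/2$. We claim that $e\ge\eta k|Z|/200$.
If $|Z|\ge\eta k/20$, this follows from $e\ge\binom{|M|}{2}\ge|Z|^2/10$. If $\mu\ge2|Z|/\eta$, then
$e\ge\eta k\mu-k|Z|\ge k|Z|$. In the remaining case, both $Z$ and one of $X\setminus Y$ and $Y\setminus X$ have fewer than
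$k/10$ vertices. All in- and outdegrees in $T$ are at least~$k$. So either every vertex of $M$ has at least $k/2$
outneighbours in $Y$, or every vertex of $M$ has at least $k/2$ inneighbours in~$X$. Then $e\ge k|M|/2\ge k|Z|/4$, and the claim is proved.
As $T$ has a $k$-regular spanning subgraph, Proposition~\ref{prop:flow} gives $k(|M|-|Z|)\le e$. So~\eqref{eq:demand} yields
$$b(X,Y)\le\Big(1-\frac\eta2\Big)e+\frac{2\delta}{\eta}\Big(1+\frac{200}{\eta}\Big)e\le e.$$

Now suppose that $e_D(X,Y)<b(X,Y)$ for some $X$ and $Y$, and choose these sets with $|X|+|Y|$ minimal.
Then in $D$ every vertex of $X$ has fewer than $k$ outneighbours in $Y$, and every vertex of $Y$ has fewer than $k$
inneighbours in~$X$, since otherwise we could remove that vertex. We claim that
\begin{equation}\label{eq:Z}
\text{if $x\in X$, $y\in Y$ and $y-x\ge h$, then $|Z\cap(x,y)|\ge100k$.}
\end{equation}
It is enough to prove this when $[x,y]$ contains no other such pair. If $y-x>3h$, then this minimality implies that
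$[x+h,y-h]\subseteq Z$, and we are done. Otherwise all edges of $T$ inside $[x,y]$ belong to~$D$. Let $r:=y-x-1$ and consider the
$r^2/10^5$ paths $xuvy$ given by Lemma~\ref{lem:median}(ii). At most $kr$ of them have $u\in Y$, at most $kr$ have $v\in X$, and at most
$kr$ have both $u\in X$ and $v\in Y$. Each of the others has $u\in Z$ or $v\in Z$. So
$|Z\cap(x,y)|\ge r/10^5-3k\ge100k$, which proves~\eqref{eq:Z}.

Since $e_D(X,Y)<e_T(X,Y)$, some deleted edge goes from $X$ to $Y$. Thus $|Z|\ge100k$ by~\eqref{eq:Z}.
Cover $M$ greedily from the left by intervals of $h$ vertices, each beginning at a vertex of~$M$. By~\eqref{eq:Z}, the number of
intervals is at most $1+|Z|/(100k)\le|Z|/(50k)$. In each of them $M$ induces a subtournament of $D$ whose outdegrees are less than $k$,
and which therefore has at most $2k$ vertices. So $|M|\le|Z|/25$. But then $b(X,Y)\le-k|Z|/2+\delta k^2<0$, a contradiction.
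\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Windows and remote edges}\label{sec:setup}
Choose $\delta$ and primes $p,q$ such that, with $\gamma:=1/q$,
$$0<1/k\ll1/p\ll\gamma\ll\delta\ll\eta\le1/2.$$
By Bertrand's postulate, we can do this with $p$ bounded by a fixed power of $1/\eta$. So the hierarchy holds for all
$k\ge\eta^{-C}$ if $C$ is large enough. Put
$$\beta:=\gamma^{3/2},\qquad \ell:=\delta k,\qquad L:=\delta k/\beta.$$
We will often use that $\gamma^2/\beta=\beta/\gamma\ll\delta$. Put $T$ in median order and let $k'$, $h$, $m$, $b^\pm$ and $G$ be as in
Lemma~\ref{lem:G}. Note that $n>2k$ and $L>3h$.

For a vertex $x$, define
$$\rho(x):=\min\{x,n+1-x,L\}\qquad\text{and}\qquad w(x):=\delta\max\{\rho(x),\delta^5k\}.$$
Then $|w(x)-w(y)|\le\delta|x-y|$. Working greedily from the left, we can therefore partition $V$ into consecutive intervals
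$W_1,W_2,\dots$, called \emph{windows}, such that $w(x)/2\le|W|\le3w(x)$ for every window $W$ and every $x\in W$.
Every window has at least $\delta^7k$ vertices. Only $O(1)$ windows lie within distance $O(|W|)$ of a window $W$, and each of
them has size $\Theta(|W|)$.

A window is \emph{inner} if all its vertices $x$ satisfy $\rho(x)\ge\delta^5k$, and \emph{outer} otherwise.
For an inner window $W$, let $J^-(W)$ and $J^+(W)$ consist of the $3|W|$ vertices immediately before and immediately after~$W$.
By Lemma~\ref{lem:median}(i), every vertex of $W$ has at least $|W|$ inneighbours in $J^-(W)$ and at least $|W|$ outneighbours in $J^+(W)$.

Call the first $5\ell$ vertices \emph{early} and the last $5\ell$ vertices \emph{late}. For each vertex $v$ we fix a set $S^+(v)$ of
outneighbours, through which we will leave $v$ if a path ends there:
\begin{itemize}
\item if $v\le\ell$, then $S^+(v)$ consists of the outneighbours of $v$ in $(\ell,4\ell]$;
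\item if $v>\ell$ and $v$ is not late, then $S^+(v)$ consists of its outneighbours in $(v,v+w(v)]$;
\item if $v$ is late, then $S^+(v)$ is a set of $k/2$ outneighbours which are neither early nor late.
\end{itemize}
In the first two cases, Lemma~\ref{lem:median}(i) shows that $S^+(v)$ makes up at least a third of the given interval.
In the third case the set exists because $v$ has outdegree at least~$k$. Define sets $S^-(v)$ of inneighbours symmetrically, by
reversing both the order and the edges. All these sets have size at least $\delta^2k/3$, and all their vertices $x$ satisfy $\rho(x)\ge\ell$.

Let $U$ consist of the first $L$ vertices, the last $L$ vertices, the sets $S^+(v)$ for late $v$ and the sets $S^-(v)$ for early~$v$.
So $|U|\le k^2$. An edge of $G$ is \emph{remote} if its length exceeds $pL$ and neither endvertex lies in~$U$.
All other edges of $G$ are \emph{ordinary}. Remote edges are backward. If a remote edge passes over $x$ or is incident with $x$, then
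$\rho(x)=L$. No edge between $v$ and $S^+(v)$ or $S^-(v)$ is remote.

\subsection{Splitting $G$ into acyclic subgraphs}\label{sec:split}
Choose $s:=\lfloor\delta q\rfloor$ parallel classes in the affine plane $\mathbb F_q^2$, and let $\cL$ be the set of the
$N:=sq$ lines in these classes. We make the following random choices, all independently.
Each vertex $v$ receives a uniformly random \emph{label} $\phi(v)\in\mathbb F_q^2$ and a uniformly random \emph{layer}
$\lambda(v)\in\mathbb Z_p$. Each edge of $T$ receives a \emph{tag}. The tag is $+$ with probability $\delta$, it is $-$ with probability
$\delta$, and it equals any given line of $\cL$ with probability $(1-2\delta)/N$.

For $a\in\cL$, let $R_a:=\{v:\phi(v)\in a\}$. These will be our reserved sets. An edge is \emph{private} if both its endvertices lie in
the same $R_a$. A non-remote edge $uv$ of $T$ is \emph{$a$-admissible} if one of the following holds:
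\begin{itemize}
\item[(A1)] $u,v\in R_a$ and $\phi(u)\ne\phi(v)$;
\item[(A2)] $u\notin R_a$ and $v\in R_a$, and $uv$ is not private and has tag $+$;
\item[(A3)] $u\in R_a$ and $v\notin R_a$, and $uv$ is not private and has tag $-$.
\end{itemize}
An edge satisfying (A1) is not admissible for any other line.

For $a\in\cL$ and $j\in\mathbb Z_p\setminus\{0\}$, let $G'_{a,j}$ consist of all ordinary edges $uv$ which are not private, have tag
$a$, have no endvertex in $R_a$, and satisfy $\lambda(u)\ne j$ and $\lambda(v)=\lambda(u)+j$.
Given a point outside $a$, there are exactly $(q-2)(q+1-s)$ points which lie neither on $a$ nor on a line of $\cL$ through the given point. Put
$$\theta:=\frac{(q-2)(q+1-s)}{q^2}\cdot\frac{1-2\delta}{Np}\qquad\text{and}\qquad\theta':=(1-\gamma)(1-1/p)\theta.$$
Then $(1-4\delta)/(Np)\le\theta\le1/(Np)$, and every ordinary edge lies in $G'_{a,j}$ with probability~$\theta'$.
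Let $o^+(v)$ and $o^-(v)$ be the out- and indegree of $v$ in the graph of ordinary edges.

\begin{claim}\label{cl:random}
The choices can be made so that the following hold for all $a\in\cL$ and $j\ne0$.
\begin{itemize}
\item[(P1)] In every interval $I$ with $\delta^7k\le|I|\le pL$, each label occurs between $\gamma^2|I|/2$ and $2\gamma^2|I|$ times, and
each layer occurs at most $2|I|/p$ times.
\item[(P2)] If $r:=z-y-1$ satisfies $\delta^7k\le r\le pL$, then at least $\gamma^2r^2/10^6$ edges $uv$ inside $R_a\cap(y,z)$ are such that
$yuvz$ is a path in~$T$.
\item[(P3)] For every $v$, at least $\delta\gamma|S^+(v)|/4$ edges from $v$ to $S^+(v)\cap R_a$ are $a$-admissible, and at least
$\delta\gamma|S^-(v)|/4$ edges from $S^-(v)\cap R_a$ to $v$ are $a$-admissible.
\item[(P4)] Every vertex of an inner window $W$ has at least $\gamma|W|/2$ inneighbours in $J^-(W)\cap R_a$ and at least $\gamma|W|/2$
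outneighbours in $J^+(W)\cap R_a$.
\item[(P5)] Let $v\notin R_a$. If $\lambda(v)\ne j$, then the outdegree of $v$ in $G'_{a,j}$ is $\theta(o^+(v)\pm k/p)$.
If $\lambda(v)\ne2j$, then its indegree is $\theta(o^-(v)\pm k/p)$.
\item[(P6)] For every $x$, split the ordinary edges passing over $x$ into the forward edges, the backward edges of length at most $pL$ and
the remaining edges. If $E$ is one of these three sets, then $G'_{a,j}$ contains $\theta'|E|\pm\theta k^2/p$ edges of~$E$.
\item[(P7)] For every window $W$, only $O(\gamma k^2)$ remote edges have an endvertex in $W\cap R_a$.
\end{itemize}
\end{claim}

\begin{proof}
We apply Proposition~\ref{prop:mcd} to each of these quantities. In (P1) and (P4) they are binomial. In (P2) the mean is at least
$\gamma^2r^2/10^5$ by Lemma~\ref{lem:median}(ii), and each of the $r$ relevant labels changes the count by at most~$r$.

For (P3) and (P5), condition on the label and the layer of~$v$. The edges at $v$ then behave independently. Each edge in (P3) is counted with
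probability at least $\delta(q+1-s)/q^2\ge\delta\gamma/2$, and each ordinary edge in (P5) is counted with probability exactly~$\theta$.

In (P6) we have $|E|=O(k^2)$ by Lemma~\ref{lem:G}(ii). A tag changes the count by at most $1$. The label and layer of a vertex change it by at most
the degree of that vertex in $E$, which is at most $2k$. So the squares of these changes sum to $O(k^3)$.
Finally, a remote edge with an endvertex in $W$ passes over one of the two boundaries of $W$, so there are $O(k^2)$ such edges.
Thus the mean in (P7) is $O(\gamma k^2)$, and the squares of the changes again sum to $O(k^3)$.

It follows that each single requirement fails with probability at most $\exp(-\sqrt k)$. Each requirement depends on $k^{O(1)}$ of the random choices.
We claim that each choice is relevant to only $k^{O(1)}$ distinct requirements. All requirements involve only vertices within distance $O(pL)$ of each other,
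with three exceptions. The first is (P5), where it is enough that $G$ has degrees at most $2k$. The second is (P3) for early and late vertices,
of which there are only $10\ell$. The third concerns the sets of the third kind in (P6). These consist of edges incident with $U$, and $G$ has
at most $2k|U|$ such edges. Each of them passes over an interval of vertices, so at most $4k|U|+1$ distinct sets arise as $x$ varies.
Now Proposition~\ref{prop:lll} applies.
\end{proof}

Fix such choices. Apply Proposition~\ref{prop:lam} to the set of remote edges, with $\mathcal S$ consisting of all singletons and all intervals
$[1,x]$, to partition it into $\lceil1/\theta\rceil\ge Np$ classes. Add a different class to each $G'_{a,j}$, and call the resulting graph $G_{a,j}$.
The graphs $G_{a,j}$ are edge-disjoint, and none of their edges is admissible for any line.

Each $G_{a,j}$ is acyclic. Indeed, the tails of $p$ consecutive edges of a walk in $G'_{a,j}$ would lie in all $p$ layers, whereas no tail lies in layer~$j$.
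So a cycle in $G_{a,j}$ would contain $t\ge1$ remote edges and fewer than $pt$ ordinary edges. It would move backwards by more than $pLt$ and
forwards by at most $3hpt$, which is impossible.

\subsection{Decomposing into linear forests}\label{sec:forests}
Put $g:=\lceil\theta(k'+2k/p)\rceil$, so that $3\theta k/4\le g\le\theta k$. By (P5) and the choice of the classes of remote edges, all in- and
outdegrees in $G_{a,j}$ are at most~$g$. Moreover, if $v\notin R_a$ and $\lambda(v)\ne j$, then its outdegree is $\theta(b^+(v)\pm2k/p)$, and so
\begin{equation}\label{eq:def}
g-d^+_{G_{a,j}}(v)\le\theta(\beta k+5k/p).
\end{equation}
The same bound holds for the indegree if $v\notin R_a$ and $\lambda(v)\ne2j$.

Apply Proposition~\ref{prop:lam} to partition the edges of $G_{a,j}$ into $g$ classes. This time let $\mathcal S$ consist of all singletons, the sets
$W\cap R_a$ and $W\setminus R_a$ for all windows $W$, and all unions $W_1\cup\dots\cup W_i$. Each class has in- and outdegrees at most $1$ and is acyclic.
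We regard it as a linear forest whose vertex set consists of $V\setminus R_a$ and those vertices of $R_a$ which are incident with one of its edges.
We say that this forest \emph{belongs to}~$a$. The total number of forests is
\begin{equation}\label{eq:count}
N(p-1)g\ge(1-1/p)(1-4\delta)k'\ge(1-\eta)k,
\end{equation}
and at most $pg\le k/N\le2\gamma^2k/\delta$ of them belong to any given line.

\begin{claim}\label{cl:forests}
Let $F$ be a forest belonging to $a$, and let $W$ be a window with last vertex~$x$.
\begin{itemize}
\item[(F1)] $F$ contains at most $\beta|W|$ vertices of $W\cap R_a$ and no vertex of $U\cap R_a$.
\item[(F2)] At most $3\beta|W|$ paths of $F$ begin in $W$, and at most $3\beta|W|$ end in~$W$.
\item[(F3)] If $\rho(x)\ge\ell/2$, then the number of paths of $F$ ending in $[1,x]$ exceeds the number beginning in $[1,x]$ by at least
$\beta\rho(x)/2$ and at most $2\beta\rho(x)$.
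\item[(F4)] Every vertex $v$ is the last vertex of a path in at most $2\beta k$ of the forests which belong to lines not containing $\phi(v)$.
The same holds for first vertices.
\end{itemize}
\end{claim}

\begin{proof}
Let $F$ come from $G_{a,j}$. The edges of $G_{a,j}$ which meet $R_a$ are remote, and so they avoid~$U$. If one of them meets $W$, then
$|W|\ge\delta L/2$, and thus $\beta|W|\ge\delta^2k/2$. By (P7), the graph $G_{a,j}$ has $O(\theta\gamma k^2+|W|)$ edges incident with $W\cap R_a$.
So $F$ has $O(\gamma k)$ such edges, which proves (F1).

The number of vertices in $W\setminus R_a$ which are not the tail of an edge of $F$ is at most
$$1+\sum_{v\in W\setminus R_a}\Big(1-\frac{d^+_{G_{a,j}}(v)}{g}\Big)\le1+\frac43\Big(\beta+\frac5p\Big)|W|+\frac{2|W|}{p}\le2\beta|W|.$$
Here we used~\eqref{eq:def}, and (P1) for the vertices in layer~$j$. The same argument applies to heads. Together with (F1), this gives (F2).

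For a set $E$ of edges, let $\sigma(E)$ be the number of its heads in $[1,x]$ minus the number of its tails in $[1,x]$. This is the number of backward
edges of $E$ passing over $x$ minus the number of such forward edges. The difference in (F3) is $\sigma(F)=\sigma(G_{a,j})/g\pm2$.
By (P6), Lemma~\ref{lem:G}(ii) and the choice of the classes of remote edges,
$$\sigma(G_{a,j})=\theta'\beta k\min\{x,n-x,m\}+O(\theta k^2/p)+O(\gamma\theta k^2),$$
where the last term is present only if some remote edge passes over~$x$. We have $\min\{x,n-x,m\}=\rho(x)\pm1$ and $0.9\le\theta'k/g\le4/3$.
After division by $g$, the first error term is $O(k/p)$, which is negligible compared with $\beta\ell$. The second is $O(\gamma k)$. It occurs
only if $\beta\rho(x)=\beta L=\delta k$, so it is negligible too. This proves (F3).

For each line $a$ with $v\notin R_a$, inequality~\eqref{eq:def} holds for all but at most one value of~$j$. So the number of forests counted in (F4) is at most
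$Np\theta(\beta k+5k/p)+Ng\le2\beta k$.
\end{proof}

\subsection{Absorbing paths and ports}\label{sec:ports}
We now extend the forests, one at a time, to edge-disjoint Hamilton cycles. To a forest belonging to $a$ we only add $a$-admissible edges.
By~\eqref{eq:count}, this will complete the proof. So suppose that some of the forests have been extended in this way, and let $F$ be a further one.
Let $F$ belong to $a$ and write $R:=R_a$. Call an edge \emph{usable} if it is $a$-admissible and lies in none of the previous Hamilton cycles.

An edge satisfying (A1) can only have been used for a forest belonging to~$a$. So each vertex is incident with at most $4\gamma^2k/\delta$ such
edges which are not usable. An edge $uv$ satisfying (A2) can only have been used for a forest which belongs to a line not containing $\phi(u)$ and has a path
ending at~$u$. So by (F4), each vertex is the tail of at most $2\beta k$ such edges which are not usable. A symmetric statement holds for (A3).
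Together with (P1) and (P3), this gives the following properties.
\begin{itemize}
\item[(U1)] If $I$ is an interval with $\delta^7k\le|I|\le pL$ and $v\in R\cap I$, then at most
$2\gamma^2|I|+4\gamma^2k/\delta\le\delta\beta|I|$ edges between $v$ and $R\cap I$ are not usable.
\item[(U2)] For every $v$ there are at least $\delta\gamma|S^+(v)|/5$ usable edges from $v$ to $S^+(v)\cap R$, and at least
$\delta\gamma|S^-(v)|/5$ usable edges from $S^-(v)\cap R$ to~$v$.
\end{itemize}

A vertex of $R$ is \emph{occupied} if it lies in $F$ or has already been chosen in the construction below. Throughout this subsection and the next,
\begin{equation}\label{eq:occ}
\text{every window $W$ contains at most $\delta^2\gamma|W|$ occupied vertices.}
\end{equation}
The only exception is that the outer windows are filled in Step~2, after which no further vertices are chosen from them.
To justify~\eqref{eq:occ}, we will check that each step takes $O(\delta^3\gamma|W|)$ vertices from every window $W$, regardless of the choices made.
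The vertices of $F$ are accounted for by (F1).

\begin{claim}\label{cl:link}
Let $y,z\in R$. Suppose that $(y,z)$ contains a window $W$, that $z-y=O(|W|)$, and that~\eqref{eq:occ} holds for the windows meeting $[y,z]$.
Then there is a path $yuvz$ of usable edges such that $u$ and $v$ are unoccupied vertices of $R\cap(y,z)$.
\end{claim}

\begin{proof}
Let $r:=z-y-1$. By (P2), there are at least $\gamma^2r^2/10^6$ candidates for $uv$. By (P1), the interval $[y,z]$ contains $O(\gamma r)$ vertices of $R$,
and by~\eqref{eq:occ}, only $O(\delta^2\gamma r)$ of them are occupied. So $O(\delta^2\gamma^2r^2)$ candidates have an occupied endvertex.
By (U1), one of the three edges fails to be usable for $O(\delta\beta\gamma r^2)$ candidates. So some candidate remains.
\end{proof}

For each inner window $W$ we will build $\beta|W|$ disjoint \emph{absorbing paths}. Each of them consists of four previously unoccupied vertices of
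$R\cap(J^-(W)\cup W\cup J^+(W))$, and together they have the following property:
\begin{equation}\label{eq:abs}
\parbox{0.8\textwidth}{for every $x\in W$, at least $\beta|W|/400$ of the absorbing paths of $W$ begin at an inneighbour of $x$ and end at an outneighbour of~$x$.}
\end{equation}
To build them, choose $\beta|W|$ pairs $(y,z)$ one after another, where $y$ and $z$ are independent uniformly random unoccupied vertices of $R\cap J^-(W)$ and
$R\cap J^+(W)$ respectively. By (P1), these two sets have at most $6\gamma|W|$ vertices each. By (P4) and~\eqref{eq:occ}, a given $x\in W$ always has at
least $\gamma|W|/3$ unoccupied inneighbours in the first set and at least $\gamma|W|/3$ unoccupied outneighbours in the second.
So whatever the earlier pairs are, $yxz$ is a path with probability at least $1/324$. The number of such pairs therefore dominates a binomial variable.
By Proposition~\ref{prop:mcd} and a union bound over $x\in W$, we can choose the pairs as required for~\eqref{eq:abs}.
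Then join each pair using Claim~\ref{cl:link}. Altogether, the absorbing paths take $O(\beta|W'|)$ vertices from each window~$W'$.

\medskip\noindent\textbf{Step 1.}
Build the absorbing paths of all inner windows which meet the first or the last $6\ell$ vertices. These paths have $O(\beta\ell)$ vertices in total.
The absorbing paths of the other windows will contain no early or late vertices.

\medskip\noindent\textbf{Step 2.}
Choose every unoccupied vertex of $R$ in an outer window as a path of its own. By (P1), there are $O(\gamma\delta^5k)$ of these.
We refer to these paths, the paths of $F$ and all the absorbing paths as \emph{pieces}. A piece is \emph{exceptional} if its first or last vertex is early
or late. By (F2), the number of exceptional pieces is
\begin{equation}\label{eq:exc}
O(\beta\ell+\gamma\delta^5k)=O(\gamma\delta^5k).
\end{equation}
We will extend each piece by one usable edge in each direction. If it runs from $u$ to $v$, then we prepend an unoccupied vertex of $S^-(u)\cap R$, called its
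\emph{entry port}, and append an unoccupied vertex of $S^+(v)\cap R$, called its \emph{exit port}.

\medskip\noindent\textbf{Step 3.}
Choose the entry ports of the pieces with an early first vertex and the exit ports of the pieces with a late last vertex.
The relevant sets $S^\pm(\cdot)$ lie in $U$, so they contain no vertex of $F$ from $R$, by (F1). Only $O(\gamma\delta^5k)$ other vertices become occupied
during Steps~1--3, while (U2) gives at least $\delta\gamma k/10$ candidates for each port. So we can choose these ports greedily.

\medskip\noindent\textbf{Step 4.}
Build the absorbing paths of the remaining inner windows, and then choose all remaining ports greedily. This is possible because each relevant set
$S=S^\pm(\cdot)$ lies in a union of windows of total size $O(|S|)$. So it contains $O(\delta^2\gamma|S|)$ occupied vertices, while (U2) gives at least
$\delta\gamma|S|/5$ candidates.

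\medskip
It remains to count the ports in a window~$W$. For a piece from $u$ to $v$ which is not exceptional, the ports lie in $[u-w(u),u)$ and $(v,v+w(v)]$.
So by (F2) and~\eqref{eq:exc}, the window $W$ receives $O(\beta|W|+\gamma\delta^5k)$ ports. Every port $x$ satisfies $\rho(x)\ge\ell$, so a window which
contains a port has at least $\delta^2k/2$ vertices. Thus $W$ receives $O(\delta^3\gamma|W|)$ ports, as required.

\subsection{Joining the pieces into a single cycle}\label{sec:join}
For each $i$, let $c_i$ be the number of exit ports in $W_1\cup\dots\cup W_{i-1}$ minus the number of entry ports in $W_1\cup\dots\cup W_{i+1}$.

\begin{claim}\label{cl:surplus}
Suppose that some entry port lies in $W_1\cup\dots\cup W_{i+1}$ and some exit port lies outside $W_1\cup\dots\cup W_{i-1}$. Then $c_i>0$.
\end{claim}

\begin{proof}
Let $x$ be the last vertex of~$W_i$. By the definition of the sets $S^\pm(\cdot)$, all entry ports are at least $5\ell-O(\delta\ell)$ and all exit ports
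are at most $n-5\ell+O(\delta\ell)$. So our assumption gives
$$5\ell-O(\delta\ell)\le x\le n-5\ell+O(\delta\ell).$$
In particular, $w(x)=\delta\rho(x)\ge\delta\ell$, and both $W_i$ and $W_{i+1}$ lie in $(4\ell,n-4\ell]$. Hence there is $t$ with
$10w(x)\le t=O(w(x))$ such that no vertex up to $x-t$ is late and no vertex after $x+t$ is early.
A piece which ends at $v\le x-t$ then has its exit port at or before $\max\{4\ell,v+w(v)\}$, and so before~$W_i$.
Similarly, a piece which begins after $x+t$ has its entry port after $W_{i+1}$.

So $c_i$ is at least the number of pieces ending in $[1,x-t]$ minus the number beginning in $[1,x+t]$.
By (F2) and (F3), the paths of $F$ contribute at least $\beta\rho(x)/2-O(\beta w(x))$ to this difference. The pieces from Step~2 contribute nothing, and the
absorbing paths contribute at least $-O(\beta w(x))$. Since $w(x)=\delta\rho(x)$, the total is positive.
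\end{proof}

We define an auxiliary multidigraph $H$ on the indices of the windows. A piece with entry port in $W_i$ and exit port in $W_{i'}$ is represented by an edge from
$i-1$ to $i'+1$. Thus $c_i$ is the number of these edges with head at most $i$ minus the number with tail at most~$i$.
If no tail is at most $i$, then $c_i$ counts the heads up to~$i$. If all heads are at most $i$, then $c_i$ counts the tails after~$i$.
In all other cases $c_i>0$ by Claim~\ref{cl:surplus}. So $c_i\ge0$ for all $i$, and $c_i>0$ whenever there are endvertices of these edges both up to $i$ and after~$i$.

Complete $H$ by adding $c_i$ parallel edges from $i$ to $i+1$ for each~$i$. Then every vertex of $H$ has equal in- and outdegree, and $H$ is connected apart
from isolated vertices. An Euler tour of $H$ gives a cyclic ordering of all the pieces. Between two consecutive pieces the tour only moves forwards.
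So if one piece has its exit port in $W_i$ and the next has its entry port in $W_{i'}$, then $i'\ge i+2$.

We connect these two ports as follows. Choose indices $i=i_0<i_1<\dots<i_t=i'$ such that consecutive ones differ by $2$ or~$3$.
Pick an unoccupied vertex of $R$ in each of $W_{i_1},\dots,W_{i_{t-1}}$, which is possible by (P1) and~\eqref{eq:occ}.
Then use Claim~\ref{cl:link} to join the exit port, these vertices and the entry port in this order.
The resulting connection takes $O(1)$ vertices from each of $W_i,\dots,W_{i'}$ and none from other windows.

To verify~\eqref{eq:occ}, consider a window $W_j$ which is met by some connection, and let $x$ be its last vertex. Then $W_j$ contains a vertex $y$ with
$\rho(y)\ge\ell$. So $\rho(x)\ge\ell/2$ and $|W_j|\ge\delta^2k/2$. The number of connections meeting $W_j$ is at most the number of exit ports up to $x$ minus
the number of entry ports before~$W_j$. For a piece which is not exceptional, the entry port precedes the first vertex and the exit port follows the last vertex.
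So by (F2), (F3) and~\eqref{eq:exc}, this difference is at most
$$2\beta\rho(x)+O(\beta|W_j|)+O(\gamma\delta^5k)=O(\delta^3\gamma|W_j|).$$
Thus all the connections can be made. We obtain a cycle which consists of $F$ and usable edges. The only vertices that it misses are the
unoccupied vertices of $R$, and these lie in inner windows.

\subsection{Inserting the remaining vertices}
We insert the missing vertices one at a time. A vertex of a window $W$ is always inserted between two consecutive vertices of an absorbing path of~$W$.
So these paths keep their first and last vertices, they stay disjoint, and they stay inside $R\cap I$, where $I:=J^-(W)\cup W\cup J^+(W)$.

Let $x\in W$ be the next vertex. By~\eqref{eq:abs}, at least $\beta|W|/400$ absorbing paths of $W$ begin at an inneighbour of $x$ and end at an outneighbour of~$x$.
Since $T$ is a tournament, each of them contains an edge $uv$ such that $uxv$ is a path. By (U1), at most $7\delta\beta|W|<\beta|W|/400$ edges between $x$ and
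$R\cap I$ are not usable, and each of these rules out at most one absorbing path. So we can choose $uv$ such that $ux$ and $xv$ are both usable, and replace $uv$
by these two edges.

In the end we have a Hamilton cycle which consists of $F$ and usable edges. It is edge-disjoint from the previous cycles and from all other forests.
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Highly connected tournaments}\label{sec:high}

In a strongly $\kappa$-connected tournament, any two vertices are joined by $\kappa$ internally disjoint paths in each direction, by Menger's theorem.
So every partition $X,Y,Z$ of the vertices with $X$ and $Y$ non-empty satisfies
\begin{equation}\label{eq:menger}
e(X,Y)+|Z|\ge\kappa.
\end{equation}
In particular, strongly $\eta k^2$-connected tournaments are $(\eta,k)$-connected. To apply Theorem~\ref{thm:main} we also need a regular spanning subgraph,
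and for this we can give the exact threshold. The example below is a variant of the construction in~\cite{klop}.

\begin{prop}\label{prop:factor}
For $k\ge3$, every strongly $\binom{k+1}{2}$-connected tournament has a $k$-regular spanning subgraph.
For $k\ge2$, there are strongly $\big(\binom{k+1}{2}-1\big)$-connected tournaments with no such subgraph.
\end{prop}

\begin{proof}
Let $T$ be strongly $\kappa$-connected, where $\kappa:=\binom{k+1}{2}$ and $k\ge3$. Given $X,Y\subseteq V(T)$, put $M:=X\cap Y$ and
$Z:=V(T)\setminus(X\cup Y)$. By Proposition~\ref{prop:flow}, we have to show that $e(X,Y)+k|Z|\ge k|M|$. We may assume that $|M|>|Z|$.
If $X\ne Y$, apply~\eqref{eq:menger} to whichever of the partitions $X\setminus Y,Y,Z$ and $X,Y\setminus X,Z$ has its first two parts non-empty.
Adding the edges inside $M$ gives
$$e(X,Y)+k|Z|\ge\binom{k+1}{2}+\binom{|M|}{2}=k|M|+\frac{(|M|-k)(|M|-k-1)}{2}\ge k|M|.$$
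If $X=Y$, then $|M|>|V(T)|/2>\kappa\ge2k$, and so $e(X,Y)=\binom{|M|}{2}\ge k|M|$.

For the second statement, let $\kappa:=\binom{k+1}{2}-1$. Take two disjoint strongly $\kappa$-connected tournaments on sets $A$ and $B$, and any tournament on a
further set $M$ of $k$ vertices. Add all edges from $A$ to $M$, from $M$ to $B$ and from $A$ to~$B$. Then reverse a matching of $\kappa$ edges between $A$ and~$B$.
After deleting fewer than $\kappa$ vertices, the parts on $A$ and $B$ are still strongly connected and are joined by edges in both directions.
So the whole tournament is strongly $\kappa$-connected. However,
$$e(B\cup M,A\cup M)=\binom k2+\kappa=k^2-1<k|M|.$$
By Proposition~\ref{prop:flow}, there is no $k$-regular spanning subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
The lower bound follows from Proposition~\ref{prop:factor}. Since $f$ is non-decreasing, it suffices to prove the upper bound for large~$k$.
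Let $c:=1/C$, where $C$ is as in Theorem~\ref{thm:main}. Put $k_1:=\lceil k+2k^{1-c}\rceil$ and $\eta:=k_1^{-c}$.
A strongly $\binom{k_1+1}{2}$-connected tournament is $(\eta,k_1)$-connected by~\eqref{eq:menger}, and it has a $k_1$-regular spanning subgraph by
Proposition~\ref{prop:factor}. By Theorem~\ref{thm:main}, it contains at least $k_1-k_1^{1-c}\ge k$ edge-disjoint Hamilton cycles. So
$f(k)\le\binom{k_1+1}{2}=k^2/2+O(k^{2-c})$.
\end{proof}

We expect that the lower bound in Theorem~\ref{thm:f} is the truth. For $k=1$ this is Camion's theorem, and for $k=2$ it is Thomassen's conjecture that $f(2)=3$.

\begin{conj}
For every $k\ge1$ we have $f(k)=\binom{k+1}{2}$.
\end{conj}

Our proof needs a surplus of backward edges for each cycle, and so it loses a small proportion of the cycles. It would be interesting to know whether this
loss can be avoided, and whether linear connectivity is already enough once a regular spanning subgraph is given.

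\begin{question}
Is there a constant $K$ such that every strongly $Kk$-connected tournament with a $k$-regular spanning subgraph contains $k$ edge-disjoint Hamilton cycles?
\end{question}

By Proposition~\ref{prop:factor}, a positive answer would imply the above conjecture for all large~$k$.

\end{document}
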